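# The tail of the zero-crossing interval of a stationary Gaussian process

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove one variational formula for the probability that a stationary Gaussian process stays positive on a long interval. It holds whether the spectral density is infinite, positive or zero at the origin. Evaluating it gives exact leading asymptotics when the density vanishes at the origin, a case in which even the order of decay was in general unknown. This proves a conjecture of Feldheim, Feldheim and Nitzan for piecewise continuous spectra. It also determines the tail of the Palm distribution of crest periods and crest lengths for the standard ocean spectra.

## 1. Introduction

Let $X$ be a continuous centred stationary Gaussian process with covariance $\int e^{i\lambda t}f(\lambda)\,d\lambda$, where $\int f>0$. Put
$$\Pi(T)=-\log \mathbb P(X\ge0\text{ on }[0,T]).$$
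If $\int\lambda^2f<\infty$, let $G(T)$ be the Palm probability that the excursion starting at a zero upcrossing lasts longer than $T$.

Finding $G$ is Rice's problem [15]. Slepian [17] asked how $\Pi$ can grow and what determines its growth. Palm distributions of wave characteristics have exact representations as infinite-dimensional Gaussian integrals, which are evaluated numerically; see Aberg, Rychlik and Leadbetter [1] and Lindgren [14]. These representations do not reveal the tail.

### Previous results

Following [5, 8], Feldheim, Feldheim and Nitzan [9] showed that there are three regimes, according to the behaviour of $f$ at $0$. Two are now understood to leading order.

* If $0<f(0)<\infty$, then $\Pi(T)/T$ converges (Feldheim, Feldheim and Mukherjee [11]).
* If $f$ has a power singularity at $0$, then $\Pi(T)$ is asymptotic to an explicit multiple of the capacity of $[0,T]$ times $\log T$ (Feldheim, Feldheim and Muirhead [12]).

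The third regime, $f(0)=0$, contains the ocean spectra. Here the known results in continuous time are almost all one-sided.

* If $f\asymp|\lambda|^\alpha$ at $0$ with $\alpha>0$, then $\Pi\gtrsim T\log T$ [9]. A matching bound is conjectured in [9] for compactly supported spectra.
* If $f=e^{-|\lambda|^{-a}}$ near $0$, the moment criterion of [9] gives $\Pi\gtrsim T^{1+a/(a+2)}\log T$.
* Suppose $f\ge|\lambda|^{-\beta}$ at infinity. Then $\Pi\gtrsim T^{1+2/\beta}\log T$ if $\int\lambda^{-4}f<\infty$, and $\Pi\ge e^{cT}$ if $f$ has a *gap*, that is, vanishes near $0$ [9].
* A gap always gives $\Pi\gtrsim T^2$. This order is correct when $f$ also has compact support [10].

For the related problem of critical-point holes in dimension at least two, Hegde [13] finds the order up to logarithmic factors.

### The formula

We make three assumptions.

* **(H1)** There is a finite symmetric set $D\ni0$ such that on each component of $\mathbb R\setminus D$ the density $f$ is either identically zero, or continuous and positive.
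* **(H2)** At infinity, $f=O(|\lambda|^{-1-\nu})$ for some $\nu\in(0,1]$. For every $\eta>0$ there is $\Lambda$ with $f(\lambda')\le(1+\eta)f(\lambda)$ whenever $\lambda'\ge\lambda\ge\Lambda$.
* **(H3)** $f$ does not have both a gap and compact support.

Arbitrary zeros and integrable singularities are allowed at the points of $D$. The case excluded by (H3) is the one whose order was found in [10]; we do not determine its constant.

A *weight* is a finite positive measure $w$ with compact support. We write $|w|$ for its mass and identify it with its density when it has one. Put $\langle w,g\rangle=\int g\,dw$ and $\hat w(z)=\int e^{izt}\,dw(t)$. Define
$$\mathcal E(w)=\operatorname{Var}\langle w,X\rangle=\int|\hat w|^2f,$$
$$\Psi(w)=-\log\sup_{g\text{ continuous}}\mathbb E\Big[\mathbf 1_{\{X+g\ge0\text{ on }\operatorname{supp}w\}}\,e^{-\langle w,X+g\rangle}\Big].$$
Finally set
$$\psi(s)=\lim_{\ell\to\infty}\frac{\Psi(s\mathbf 1_{[0,\ell]})}{\ell},\qquad J(w)=\int\psi(w(t))\,dt,\qquad V(T)=\sup_{0\le w\in L^1[0,T]}\Big\{J(w)-\tfrac12\mathcal E(w)\Big\}.$$

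**Theorem 1.** *Assume (H1)–(H3). The limit $\psi$ exists, and for every $\varepsilon\in(0,1)$ and all large $T$,*
$$(1-\varepsilon)V((1-\varepsilon)T)\le\Pi(T)\le(1+\varepsilon)V((1+\varepsilon)T).$$
*If $f$ is bounded near $0$ and $\int\lambda^2f<\infty$, the same bounds hold for $-\log G(T)$.*

### Exact asymptotics

At infinity we consider power tails and light tails.

* **(P)** $f\sim B|\lambda|^{-\beta}$ with $\beta>1$.
* **(L)** Either $f$ has compact support, and we set $m=1$, $c_f=|\{f>0\}|/2\pi$; or $\log f\sim-B|\lambda|^\gamma$, and we set $m=1+1/\gamma$, $c_f=\frac{\gamma}{\pi(\gamma+1)}(2/B)^{1/\gamma}$.

At the origin we consider three kinds of zero. All parameters are positive.

* **(Z1)** $f\sim A|\lambda|^\alpha$.
* **(Z2)** $\log f\sim-A|\lambda|^{-a}$. Set $q(t)=t^{-1/(a+1)}$ and $\delta_T=(A/(W_aT))^{1/(a+1)}$, where $W_a=\int_0^{\pi/2}\sin^{a-1}\theta\,d\theta$.
* **(Z3)** $f=0$ on $(-\delta,\delta)$ and $f>0$ almost everywhere outside it. Set $q\equiv1$ and $\delta_T=\delta$.

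In the last two cases put
$$U(y)=\int_0^1\sqrt{q(t)^2+y^2}\,dt,\qquad H(x)=\inf_{y\in\mathbb R}\{U(y)-xy\}\quad(|x|\le1).$$
The function $H$ is even, concave, continuous and nonnegative. Its maximum $H(0)$ is $1+1/a$ under (Z2) and $1$ under (Z3).

**Theorem 2.** *Assume (H1)–(H3). As $T\to\infty$ the following hold.*

| | (P) | (L) |
|---|---|---|
| (Z1) | $\Pi\sim C_{\alpha,\beta}(B/A)^{1/\beta}\,T^{1+\alpha/\beta}$ | $\Pi\sim c_f\,T\left(\frac\alpha2\log T\right)^m$ |
| (Z2), (Z3) | $\log\Pi\sim H(0)\,T\delta_T/\beta$ | $\Pi\sim c_f\,\frac T2\left(\frac{T\delta_T}2\right)^m\int_{-1}^1H^m$ |

*The constant $C_{\alpha,\beta}\in(0,\infty)$ depends only on $\alpha,\beta$ and is given in (10). If instead $f(\lambda)\to f(0)\in(0,\infty)$ as $\lambda\to0$, then*
$$\Pi(T)/T\to\sup_{s\ge0}\{\psi(s)-\pi f(0)s^2\}\in(0,\infty).$$
*When $\int\lambda^2f<\infty$, all these statements hold with $-\log G$ in place of $\Pi$.*

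The upper right entry with $m=1$ gives the conjecture of [9] for this class of spectra, with the exact constant. As another example, the process with covariance $e^{-t^2/2}$ is monotone on $[0,T]$ with probability $\exp\{-(\frac4{3\pi}+o(1))T(\log T)^{3/2}\}$.

Consider now the long-crested sea of [1]. Its one-sided spectrum $S(\omega)$ is proportional to $\omega^{-5}e^{-\frac54(\omega_p/\omega)^4}$ (Pierson–Moskowitz), possibly multiplied by the JONSWAP peak factor. It may be cut off at $\omega_c$. Wave numbers are $k=\omega^2/\mathsf g$, where $\mathsf g$ is the gravitational acceleration; $k_p,k_c$ correspond to $\omega_p,\omega_c$.

**Corollary 3.** *Without a cut-off, the crest period at a fixed point satisfies*
$$\log(-\log G(T))\sim\tfrac14\left(\tfrac{15}8\right)^{1/5}(\omega_pT)^{4/5}.$$
*With a cut-off, the crest period and the spatial crest length satisfy, respectively,*
$$-\log G(T)\sim\tfrac{40}{81\pi}\left(\tfrac{15}8\right)^{1/5}\omega_cT\,(\omega_pT)^{4/5},\qquad-\log G(\ell)\sim\tfrac3{5\pi}\left(\tfrac54\right)^{1/3}k_c\ell\,(k_p\ell)^{2/3}.$$
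*For a ship moving with the waves at speed $v>\mathsf g/\omega_c$, the encountered crest period has an exponential tail: $-T^{-1}\log G(T)$ has a limit in $(0,\infty)$.*

**Method.** Testing against positive measures, smoothing and splitting the spectrum are ideas from [9, 10, 11]. The new ingredient is $\Psi$. It gives an exact dual formula for $\Pi$. Unlike $\Pi$, it is monotone and subadditive in the spectrum, so it can be computed from finite-range approximations. All the sensitivity to low frequencies lies in the explicit term $\mathcal E$.

**Conventions.** All processes are centred, Gaussian and continuous. Every spectral density used has a finite moment of positive order, which ensures continuity. We use Royen's Gaussian correlation inequality (GCI) [16]: symmetric convex events are positively correlated. The letter $u$ always denotes the uniform probability density on $[0,L]$.

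## 2. An exact formula

The definition of $\Psi=\Psi_Y$ makes sense for any process $Y$ on a compact set $I\supset\operatorname{supp}w$. Its value is unchanged if positivity is required on all of $I$. To see this, replace $g$ by $g+\varepsilon+n\operatorname{dist}(\cdot,\operatorname{supp}w)$, and let $n\to\infty$ and then $\varepsilon\to0$.

**Lemma 1.**

(a) *$\Psi$ is nondecreasing and concave in $w$, with $\Psi(0)=0$ and $\Psi_{cY}(w)=\Psi_Y(cw)$ for $c>0$. If $Y$ is stationary and $\varphi$ is a weight of mass one, then $\Psi(w*\varphi)\ge\Psi(w)$.*

(b) *If $Y,Y'$ are independent, then $\Psi_Y\le\Psi_{Y+Y'}\le\Psi_Y+\Psi_{Y'}$.*

(c) *If finitely many $w_i$ have disjoint supports, on which the restrictions of $Y$ are independent, then $\Psi(\sum w_i)=\sum\Psi(w_i)$.*

(d) *If $Y$ vanishes outside a closed interval $E$, then $\Psi(w)=\Psi(w|_E)$.*

(e) *For continuous $h\ge0$, we have $\Psi(w)\le2\langle w,h\rangle-\log\mathbb P(|Y|\le h\text{ on }I)$.*

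*Proof.* (a) For fixed $g$ the expectation is nonincreasing in $w$, and it is log-convex in $w$ by Hölder's inequality. Both properties survive the supremum. Scaling is immediate. For the last claim, use $e^{-\langle w*\varphi,Y+g\rangle}\le\int e^{-\langle w_t,Y+g\rangle}\varphi(dt)$, where $w_t$ is the translate of $w$ by $t$.

(b) For the first inequality, condition on $Y'$ and absorb it into $g$. For the second, note that $Y+g\ge0$ and $Y'+g'\ge0$ imply $Y+Y'+g+g'\ge0$.

(c) Both the expectation and the supremum factorize.

(d) We may assume $g\ge0$ off $E$. Multiplying $g$ by $(1-n\operatorname{dist}(\cdot,E))_+$ then leaves the event unchanged. Let $n\to\infty$.

(e) Take $g=h$. ∎

In particular, for spectral densities,
$$f\le f_1+f_2\quad\Longrightarrow\quad\Psi_f\le\Psi_{f_1}+\Psi_{f_2}.\tag{1}$$
Wherever $\psi$ exists it is concave and nondecreasing, with $\psi(0)=0$. Hence it is subadditive, and $\psi(cs)\le c\psi(s)$ for $c\ge1$. A change of variables gives
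$$\psi_{cY(\theta\,\cdot)}(s)=\theta\,\psi_Y(cs/\theta).\tag{2}$$
Convolution with a probability measure decreases $\mathcal E$, and it increases $J$ by Jensen's inequality. If $\varphi$ is a probability measure on an interval of length $L$, then $\varphi*u$ is at most a sum of two translates of $u$. Therefore
$$J(w*\varphi*u)\le2J(w*u).\tag{3}$$

**Lemma 2.** $\ \Pi(T)=\max\{\Psi(w)-\frac12\mathcal E(w):w\text{ a weight on }[0,T]\}$.

*Proof.* For $h\in C[0,T]$ let $F(h)=\log\mathbb P(X+h\ge0\text{ on }[0,T])$. The Fourier transform of a nonzero signed measure on $[0,T]$ is entire, so the integral of $X$ against it has positive variance. Thus $X$ has full support in $C[0,T]$, and $F$ is finite.

The function $F$ is nondecreasing, hence locally bounded. It is concave because Gaussian measures are log-concave. It is therefore continuous and has a supergradient at $0$. By monotonicity, the supergradient is a positive measure.

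Let $k_w(t)=\operatorname{Cov}(X(t),\langle w,X\rangle)$ and $h=g-k_w$. The Cameron–Martin formula gives
$$\log\mathbb E\big[\mathbf 1_{\{X+g\ge0\text{ on }[0,T]\}}e^{-\langle w,X+g\rangle}\big]=F(h)-\langle w,h\rangle-\tfrac12\mathcal E(w).$$
Hence $\Psi(w)-\frac12\mathcal E(w)=\inf_h\{\langle w,h\rangle-F(h)\}\le-F(0)$. Equality holds at the supergradient. ∎

Theorem 1 will follow once we replace $\Psi$ by the local functional $J$.

## 3. Processes of finite range

**Lemma 3.** *Let $Y$ be stationary, with covariance vanishing for $|t|\ge M$. Then $\psi_Y$ exists and is finite. If $1/\eta\ge2$ is an integer and $M\le\eta^2L$, then every weight satisfies*
$$\Psi(w)\le(1+3\eta)J(w*u),\qquad\Psi(w*u)\ge(1-3\eta)J(w*u).$$

*Proof.* By the Boas–Kac theorem [2, 7], a real continuous positive definite function supported in $[-M,M]$ is the autocorrelation of a real $p\in L^2[0,M]$. So we may write $Y(t)=\int p(t-y)\,dW(y)$, with $dW$ white noise.

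Fix $\ell>M$ and put $t_j=x+j(\ell-M)$. Let $Y_j$ be the contribution of $y\in[t_j-\ell,t_j-M]$. The $Y_j$ are independent, and $Y_j$ vanishes outside $[t_j-\ell,t_j]$. They have continuous versions because their increments are dominated in $L^2$ by those of $Y$. Lemma 1(b),(d) give
$$\Psi_Y(w)\le\sum_j\Psi_Y\big(w|_{[t_j-\ell,t_j]}\big).\tag{4}$$

Write $\Psi_\ell(s)=\Psi(s\mathbf 1_{[0,\ell]})$. By Lemma 1(a),(c), $\Psi_{n(\ell+M)}\ge n\Psi_\ell$. Thus $\liminf_{\ell'}\Psi_{\ell'}/\ell'\ge\Psi_\ell/(\ell+M)$ for every $\ell$, and $\psi$ exists. Applying (4) to constant weights on long intervals gives
$$(\ell-M)\psi(s)\le\Psi_\ell(s)<\infty.\tag{5}$$

*Upper bound.* Let $w'$ be supported on an interval of length $L$. Add $n$ translates of it with spacing $L+M$; the sum has $\Psi$-value $n\Psi(w')$. Convolve this sum with the uniform law on $[0,L+M]$. The result has density at most $|w'|/L$, on an interval of length $(n+1)(L+M)$. By Lemma 1(a), letting $n\to\infty$,
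$$\Psi(w')\le(L+M)\,\psi(|w'|/L).$$
Insert this into (4) with $\ell=L$ and average over $x$. We get $\Psi(w)\le\frac{L+M}{L-M}J(w*u)$.

*Lower bound.* Let $\ell=\eta L$ and $\Theta(z)=\int\psi\big(w((t-z,t])/L\big)\,dt$. On $[t,t+\ell]$ the density $w*u$ is at least $w((t+\ell-L,t])/L$. Use the intervals starting at $t=x+j(\ell+M)$, apply Lemma 1(c) and (5), and average over $x$:
$$\Psi(w*u)\ge\frac{\ell-M}{\ell+M}\,\Theta(L-\ell).$$
Concavity gives $\psi(s+s'+s'')+\psi(s)\le\psi(s+s')+\psi(s+s'')$. It follows that $\Theta(z+\ell)+\Theta(z-\ell)\le2\Theta(z)$ for $z\ge\ell$. Since $\Theta(0)=0$, we obtain $\Theta(L-\ell)\ge(1-\eta)\Theta(L)=(1-\eta)J(w*u)$. ∎

## 4. Bounds on $\Psi$

Write $\underline\psi$ and $\overline\psi$ for the lower and upper limits in the definition of $\psi$. With $Z$ standard normal, put
$$\chi(s)=\inf_{h>0}\{sh-\log\mathbb P(|Z|\le h)\}.$$
This function is concave and nondecreasing, with $\chi(0)=0$. Choosing $h=1/s$ or $h=2\sqrt{\log(1/s)}$ shows that
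$$\chi(s)\le\log s+C\quad(s\ge1),\qquad\chi(s)\le Cs\sqrt{\log(1/s)}\quad(s\le\tfrac12).$$
In particular $\chi(s)\le C\sqrt s$ for all $s$.

**Lemma 4.** *Under (H1), $\underline\psi\ge c\chi$ for some $c>0$, and $\liminf_{s\to\infty}\underline\psi(s)/\log s\ge|\{f>0\}|/2\pi$.*

*Proof.* Let $\chi_1(s)$ be the value of $\Psi$ for the single variable $Z$ and an atom of mass $s$. The density of $Z$ is below $1$, so $\chi_1(s)\ge\log s$. For small $s$, compare the shift $g$ with $g_0=\sqrt{\log(1/s)}$. This gives
$$\chi_1(s)\ge\min\{\mathbb P(Z<-g_0),\tfrac12(1-e^{-sg_0})\}\ge csg_0.$$
As $\chi_1$ is nondecreasing, $\chi_1\ge c\chi$ everywhere.

Fix $0<\mu<|\{f>0\}|/2\pi$. By (H1) there are $\Delta>0$ and $k$ cells $[j\Delta,(j+1)\Delta]$, $j\in\mathcal J\subset\mathbb Z$, on which $f\ge c>0$, with $k\Delta/2\pi\ge\mu$. Let $d=2\pi/\Delta$ and choose an integer $Q>\operatorname{diam}\mathcal J$. Put $t_{n,l}=(n+l/Q)d$ for $0\le l<k$.

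For finitely many real coefficients let $P_l(\lambda)=\sum_nb_{n,l}e^{i\lambda t_{n,l}}$. The Vandermonde matrix $(e^{2\pi ijl/Q})$ is invertible, so
$$\operatorname{Var}\sum b_{n,l}X(t_{n,l})\ge c\int_0^\Delta\sum_{j\in\mathcal J}\Big|\sum_le^{2\pi ijl/Q}P_l(\lambda)\Big|^2d\lambda\ge c'\sum b_{n,l}^2.$$
Thus these samples are the sum of an i.i.d. Gaussian vector of variance $c'$ and an independent Gaussian vector.

Place mass $sd/k$ at each $t_{n,l}$ in a long interval. Convolving with the uniform law on $[0,d]$ gives density at most $s$. Lemma 1(a)–(c) now yield $\underline\psi(s)\ge\mu\chi_1(c''s)$, which proves both claims. ∎

**Lemma 5.** *Let $r$ be a spectral density, and let $w$ be a weight on an interval of length $\ell\ge1$. In (i) and (ii), assume that $\int r=\sigma^2$ and that the positive frequencies of $r$ lie in an interval of length $\Delta$.*

(i) *For every $\varepsilon>0$, $\ \overline\psi_r(s)\le(1+\varepsilon)\frac\Delta\pi\chi(C_\varepsilon\sigma s/\Delta)$.*

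(ii) *There is an absolute constant $C_0$ such that, if $\sigma\le\Delta$, $n\in\mathbb N$ and $L\ge C_0n/\Delta$, then*
$$\Psi_r(w)\le C_0\Delta\int\chi(w*u)+C_\Delta\,\ell\,(e^{-n}|w|)^{1/2}.$$

(iii) *If $r\le\zeta^2(1+|\lambda|)^{-1-\nu}$ and $\zeta|w|\le\ell$, then $\Psi_r(w)\le C_\nu(\zeta|w|\ell)^{1/2}$. Hence $\overline\psi_r(s)\le C_\nu(\zeta s)^{1/2}$ for $\zeta s\le1$.*

*Proof.* For (i) and (ii), write the process as $R(t)=R_1(t)\cos\lambda_0t+R_2(t)\sin\lambda_0t$. Here $R_1,R_2$ are jointly Gaussian and stationary, with variance $\sigma^2$ and spectrum in $[-\Delta/2,\Delta/2]$.

Let $d=2\pi/((1+\varepsilon)\Delta)$ and $3b=\pi-\pi/(1+\varepsilon)$. Choose a real even Schwartz function $K_0$ with $\hat K_0(\xi)=1$ for $|\xi|\le\pi-2b$ and $\hat K_0(\xi)=0$ for $|\xi|\ge\pi-b$. Put
$$K(x)=K_0(x)\Big(\frac{\sin(bx/n)}{bx/n}\Big)^n.$$
Then $\hat K=1$ on $|\xi|\le\pi/(1+\varepsilon)$ and $\hat K=0$ on $|\xi|\ge\pi$. By Poisson summation,
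$$R_i(t)=\sum_jR_i(t_j)K((t-t_j)/d),\qquad t_j=x+jd.$$

Let $K_d=|K(\cdot/d)|$, and take numbers $0<h_j\le j_0+|j|$. By GCI, the event that $|R_i(t_j)|\le\sigma h_j$ for all $i,j$ has probability at least $\prod_j\mathbb P(|Z|\le h_j)^2$. On this event $|R(t)|\le2\sigma\sum_jh_jK_d(t-t_j)$.

Apply Lemma 1(e) and optimize over each $h_j$. The restriction $h_j\le j_0+|j|$ costs at most $-2\sum_j\log\mathbb P(|Z|\le j_0+|j|)$, which tends to $0$ as $j_0\to\infty$. Averaging over $x$ gives
$$\Psi_r(w)\le\frac2d\int\chi\big(2\sigma\,(w*K_d)(t)\big)\,dt.\tag{6}$$

For $w=s\mathbf 1_{[0,\ell]}$, the function $w*K_d$ is at most $sd\|K_0\|_1$ and decays rapidly away from $[0,\ell]$. Since $\chi(s)\le C\sqrt s$, this proves (i).

For (ii), take $\varepsilon=1$, split $K_d$ at $|t|=L/2$, and use subadditivity of $\chi$. The inner part is at most $Cd\,\varphi$, where $\varphi$ is a probability density on $[-L/2,L/2]$. As $\sigma d\le\pi$, its contribution to (6) is at most $C\Delta\int\chi(w*\varphi)$. By Jensen's inequality and (3), applied to $\chi$, this is at most $2C\Delta\int\chi(w*u)$.

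If $C_0$ is large, the outer part has $|t|/d\ge en/b$, so it is at most $e^{-n}|K_0(t/d)|$. The bound $\chi(s)\le C\sqrt s$ then gives the second term in (ii).

For (iii), let $Y$ have spectral density $(1+|\lambda|)^{-1-\nu}$. Markov's inequality and GCI give $-\log\mathbb P(\sup_{[0,\ell]}|Y|\le x)\le C\ell/x$ for $x\ge x_0$. Hence $\Psi_r(w)\le2x\zeta|w|+C\ell/x$. Take $x=x_0(\ell/(\zeta|w|))^{1/2}$. ∎

## 5. Proof of Theorem 1

### Step 1. Finite-range approximation

Fix a small $\eta>0$ with $1/\eta\in\mathbb N$. In this section $C$ depends only on $f$. Constants in $O(\cdot)$ may also depend on $\eta,\rho,\Delta$, but not on $n$, $T$ or $w$.

**Lemma 6.** *Assume (H1) and (H2). The conclusion below holds in each of two settings:*

* *(A) $\Delta=\eta$, and $\rho>0$ is a suitable number depending on $\eta$;*
* *(B) $\rho>0$ is arbitrary, and $\Delta$ is any sufficiently large number.*

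*For all large $n$ there are spectral densities $f^\pm$ and $r$ with*
$$f\le f^++r,\qquad f^-\le f+r+O(e^{-n})(1+|\lambda|)^{-1-\nu}.\tag{7}$$
*The covariances of $f^\pm$ vanish for $|t|\ge4n/\rho$, and $\psi^+\le(1+C\eta)\psi^-$. The density $r$ is a sum of at most $\#D$ densities, each with mass at most $\Delta^2$ and positive frequencies in an interval of length $\Delta$.*

*Proof.* We first choose $\theta\in(1,1+\eta]$ and a symmetric set $E$ such that
$$f(\theta\lambda-x)\le(1+\eta)f(\lambda),\qquad f(\lambda)\le(1+\eta)f(\lambda/\theta-x)\qquad(\lambda\notin E,\ |x|\le e\rho).\tag{8}$$
With $\Lambda$ as in (H2), these inequalities hold for $|\lambda|\ge2\Lambda$ whenever $e\rho\le(1-1/\theta)\Lambda$.

In setting (B), take $\theta=1+\eta$ and enlarge $\Lambda$ to meet this condition. Let $E=[-\Delta,\Delta]$, with $\Delta\ge2\Lambda$ and $\Delta^2\ge2\int f$.

In setting (A), choose $\eta'\le\eta/2$ so that the $3\eta'$-neighbourhood of $D$ has $f$-mass at most $\eta^2/4$. Let $E$ be the open $\eta'$-neighbourhood of $D$. Take $\theta-1$ small, and then $\rho$ small. By (H1) and uniform continuity, (8) then holds on $[-2\Lambda,2\Lambda]\setminus E$ as well. We may also arrange that $\theta E+[-e\rho,e\rho]$ lies in the $3\eta'$-neighbourhood of $D$.

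Let $k$ be the probability density proportional to $(\sin(x/\rho)/(x/\rho))^{2n}$. Its Fourier transform is supported in $[-2n/\rho,2n/\rho]$. The normalizing factor is $O(\sqrt n)$, so $k(x)=O(e^{-n})/(1+x^2)$ for $|x|\ge e\rho$. Define
$$f^-(\lambda)=\frac{(f*k)(\theta\lambda)}{1+\eta},\qquad f^+(\lambda)=(1+2\eta)(f*k)(\lambda/\theta),\qquad r=(f+f^-)\mathbf 1_E.$$
Split each convolution at $|x|=e\rho$. Then (7) follows from (8) and the bound $f*(1+x^2)^{-1}\le C(1+|\lambda|)^{-1-\nu}$.

The choice of $E$ gives $\int r\le\Delta^2$ for large $n$. The covariance of $f*k$ is that of $f$ multiplied by $\hat k$, which gives the range. Finally, the process of $f^+$ has the law of $cY^-(\theta^2\,\cdot)$, where $Y^-$ is the process of $f^-$ and $c\le1+C\eta$. So (2) gives $\psi^+\le(1+C\eta)\psi^-$. ∎

By (1), (7) and Lemma 5, for large $n$ and $0\le s\le e^{n/4}$,
$$\overline\psi(s)\le\psi^+(s)+C\Delta\chi(s),\qquad\psi^-(s)\le\underline\psi(s)+C\Delta\chi(s)+O(e^{-n/4}\sqrt s).\tag{9}$$
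In setting (A), let $n\to\infty$ and then $\eta\to0$. This gives $\overline\psi\le\underline\psi$. Thus $\psi$ exists and is finite under (H1) and (H2).

### Step 2. The mass of the relevant weights

Let $w$ be a probability measure on $[0,T]$. In the upper half-plane $\hat w$ is analytic and bounded by $1$, and $\hat w(iy)\ge e^{-Ty}$. Let $\omega$ be the Poisson measure at $iy$, and let $E=\{f\ge c\}$ have positive measure. Then
$$-Ty\le\int\log|\hat w|\,d\omega\le\int_E\log|\hat w|\,d\omega.$$
Jensen's inequality and $d\omega\le d\lambda/(\pi y)$ give
$$\mathcal E(w)\ge c\pi y\,\omega(E)\,e^{-2Ty/\omega(E)}.$$
Thus $\Gamma_T=\sup|w|^2/\mathcal E(w)$, over nonzero weights on $[0,T]$, is at most $e^{CT}$ for large $T$. If $f$ has no gap, then for every small $y$ we can choose $c$ with $\omega(E)\ge1/2$. In that case $\Gamma_T\le e^{o(T)}$.

Lemma 1(e) and GCI give $\Psi(w)\le2|w|+CT$ for $T\ge1$. Hence $\psi(s)\le2s+C$ and $J(w)\le2|w|+CT$. Both in Lemma 2 and in $V(T)$ the zero weight has value $0$. We may therefore restrict both problems to
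$$|w|\le S_T:=CT(1+\Gamma_T),$$
with $C\ge1$.

### Step 3. Replacing $\Psi$ by $J$

Take $L=\eta T$ and $n=\lceil8\log S_T\rceil$. If $f$ has no gap, then $n=o(T)$, and we use setting (A). If $f$ has a gap, then $n\le CT$, and we use setting (B) with $\rho$ and $\Delta$ large constants. In both cases, for large $T$,
$$4n/\rho\le\eta^2L,\qquad L\ge C_0n/\Delta.$$
So Lemma 3 applies to $f^\pm$, and Lemma 5(ii) applies to the pieces of $r$.

Let $\mathcal R$ denote an error that is $O(1)$ in setting (A) and $O(T)$ in setting (B). Lemma 4 gives
$$\Delta\chi\le C\eta\psi+\mathcal R/T.$$
In setting (B) this uses (H3): $|\{f>0\}|=\infty$, so $\psi(s)/\chi(s)\to\infty$.

Combining this with (9) and $\psi^+\le(1+C\eta)\psi^-$, we get on $[0,S_T]$
$$\psi^+\le(1+C\eta)\psi+\mathcal R/T,\qquad\psi\le(1+C\eta)\psi^-+\mathcal R/T.$$

Let $w$ be a weight on $[0,T]$ with $|w|\le S_T$, and put $v=w*u$. Then $v\le S_T$, and $v$ is supported on $[0,(1+\eta)T]$. By (1), (7) and Lemmas 3 and 5,
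$$\Psi(w)\le\Psi^+(w)+\Psi_r(w)\le(1+C\eta)J(v)+\mathcal R.$$
In the other direction, the same results give
$$J(v)\le(1+C\eta)\Psi^-(v)+\mathcal R\le(1+C\eta)\Psi(v)+C\eta J(v*u)+\mathcal R.$$
By (3), $J(v*u)\le2J(v)$, so this term can be absorbed on the left. When $w$ is a density, it follows that
$$J(w)\le J(v)\le(1+C\eta)\Psi(v)+\mathcal R.$$

We have $\mathcal E(v)\le\mathcal E(w)$. Also, for $c\ge1$, concavity gives
$$cJ(v)-\tfrac12\mathcal E(v)\le c^2\big(J(v/c)-\tfrac12\mathcal E(v/c)\big),$$
and the same holds for $\Psi$. Lemma 2 now yields
$$\Pi(T)\le(1+C\eta)V((1+\eta)T)+\mathcal R,\qquad V(T)\le(1+C\eta)\Pi((1+\eta)T)+\mathcal R.$$

It remains to see that $\mathcal R=o(\Pi(T))$. In setting (A), this holds because $X$ is ergodic, so $\Pi\to\infty$. In setting (B), test $V$ with $w(t)=s\varphi(t/T)$, where $\varphi$ is a smooth bump. The gap gives $\mathcal E(w)\to0$, while $J(w)=T\int\psi(s\varphi)$. Since $s$ is arbitrary, $V(T)/T\to\infty$. The second inequality above then gives $\Pi(T)/T\to\infty$. This proves the bounds on $\Pi$.

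### Step 4. The Palm tail

Suppose $\int\lambda^2f<\infty$. The zero upcrossings then have intensity $n_+\in(0,\infty)$, and almost surely all zeros are isolated crossings [4]. Palm inversion gives
$$e^{-\Pi(T)}=n_+\int_T^\infty G(t)\,dt.$$
Since $G$ is nonincreasing, $n_+G(T)\le e^{-\Pi(T-1)}$.

If $f$ is bounded near $0$, then $\mathcal E(s\mathbf 1_{[0,T]})\le Cs^2T$. Taking $s$ small and using Lemma 4, we get $V(T)\ge cT$. Hence $\Pi(T)\ge c'T$ for large $T$. With $\ell=(\Pi(T)+1)/c'$,
$$n_+\ell\,G(T)\ge e^{-\Pi(T)}-e^{-\Pi(T+\ell)}\ge\tfrac12e^{-\Pi(T)}.$$
Therefore $\Pi(T-1)-O(1)\le-\log G(T)\le(1+o(1))\Pi(T)$. This completes the proof of Theorem 1. ∎

## 6. The growth of $\psi$

**Lemma 7.** *As $s\to\infty$, we have $\psi(s)\sim c_f(\log s)^m$ under (L). Under (P), we have $\psi(s)\sim\kappa_\beta(Bs^2)^{1/(\beta+1)}$, where $\kappa_\beta\in(0,\infty)$ depends only on $\beta$.*

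*Proof.* By (1) and Lemma 5(i), changing $f$ on a bounded set changes $\psi(s)$ by $O(\log s)$.

*Power tails.* Let $\psi_x$ correspond to the density $|\lambda|^{-\beta}\mathbf 1_{|\lambda|\ge x}$. By (2),
$$\psi_x(1)=x\,\psi_1\big(x^{-(\beta+1)/2}\big).$$
By (1), the left side increases as $x\downarrow0$. Call its limit $\kappa_\beta$; it is positive by Lemma 4. Applying Lemma 5(i) to dyadic bands gives
$$\kappa_\beta\le\psi_1(1)+C\sum_{j\ge1}2^{-j}\chi\big(C2^{j(\beta+1)/2}\big)<\infty.$$
So $\psi_1(s)\sim\kappa_\beta s^{2/(\beta+1)}$. Now compare $f$ with $(B\pm\varepsilon)|\lambda|^{-\beta}$ outside a bounded set.

*Compact support.* The lower bound is Lemma 4. For the upper bound, apply Lemma 5(i) to each of the finitely many intervals on which $f>0$.

*The case $\log f\sim-B|\lambda|^\gamma$.* Here $m>1$, so we may change $f$ on a bounded set and assume that $\log f$ is locally bounded. Put $\Lambda=(2\log s/B)^{1/\gamma}$.

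Apply Lemma 5(i) to the bands $j\le|\lambda|<j+1$, whose masses $\sigma_j^2$ satisfy $\log\sigma_j\sim-Bj^\gamma/2$. For fixed $s$, the contribution of all bands beyond $j_1$ tends to $0$ as $j_1\to\infty$, by Lemma 5(iii). Since $\chi(x)\le\log_+x+C\min(1,\sqrt x)$,
$$\psi(s)\le\frac{1+\varepsilon}\pi\sum_j\log_+(\sigma_js)+O(\Lambda)=(1+\varepsilon+o(1))\,c_f(\log s)^m.$$

For the lower bound, sample $X$ at $n$ points with spacing $d=\pi/\Lambda$. The sampled sequence has spectral density at least $f$ on $[-\Lambda,\Lambda]$. By the Kolmogorov–Szegő formula for the prediction error, its covariance matrix satisfies
$$\frac1n\log\det\Sigma_n\ge\frac1{2\Lambda}\int_{-\Lambda}^\Lambda\log(2\Lambda f).$$
Put mass $sd$ at each sample point. Bounding the Gaussian density by $(\det\Sigma_n)^{-1/2}$ gives $\Psi\ge n\log(sd)+\frac12\log\det\Sigma_n$. Convolving with the uniform law on $[0,d]$, we obtain
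$$\psi(s)\ge\frac1{4\pi}\int_{-\Lambda}^\Lambda\log\frac{2\pi^2s^2f(\lambda)}{\Lambda}\,d\lambda\sim c_f(\log s)^m.\qquad∎$$

## 7. Proof of Theorem 2

Each claimed asymptotic expression is regularly varying in $T$. By Theorem 1 it is therefore enough to prove it for $V$. Under (P) we write $p=2/(\beta+1)\in(0,1)$.

### 7.1 Zeros of finite order

Assume (Z1). We also allow $\alpha=0$, with $A=f(0)$. For $w(t)=s\,v(t/T)$, with $v$ a weight on $[0,1]$,
$$\mathcal E(w)=As^2T^{1-\alpha}\mathcal E_T(v),\qquad\mathcal E_T(v)=\frac{T^\alpha}A\int|\hat v(\xi)|^2f(\xi/T)\,d\xi.$$
Put $\mathcal E_\infty(v)=\int|\hat v|^2|\xi|^\alpha\,d\xi$. We use three facts.

1. For large $T$, including $T=\infty$, we have $\mathcal E_T(v)\ge c|v|^2$. Indeed $|\hat v|\ge|v|/2$ on $[-1,1]$.
2. If $v$ is smooth on $\mathbb R$, then $\mathcal E_T(v)\to\mathcal E_\infty(v)$. Use dominated convergence for $|\xi|\le cT$ and the rapid decay of $\hat v$ elsewhere.
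3. If $v_T\to v$ weakly, then $\liminf\mathcal E_T(v_T)\ge\mathcal E_\infty(v)$, by Fatou's lemma.

*The case $\alpha=0$.* Plancherel and Cauchy–Schwarz give $\mathcal E_\infty(v)\ge2\pi|v|^2$. By fact 3 and weak compactness, $\mathcal E_T(v)\ge(2\pi-o(1))|v|^2$ uniformly in $v$. Together with $J(w)\le T\psi(|w|/T)$, this gives the upper bound. Smooth $v$ approximating $\mathbf 1_{[0,1]}$ give the lower bound. The limit is positive and finite because $c\chi(s)\le\psi(s)\le2s+C$.

*(Z1) and (L).* By fact 1, $V(T)\le T\sup_s\{\psi(s)-cs^2T^{-\alpha}\}$. By concavity and Lemma 7, the bracket is negative for $s>CT^{\alpha/2}(\log T)^m$. Hence $V(T)\le(1+o(1))c_fT(\frac\alpha2\log T)^m$.

For the reverse bound take $s=T^{\alpha/2}$ and a smooth bump $v$ that is positive on $(0,1)$. Then $\mathcal E(w)=O(T)$, and Fatou's lemma gives the required lower bound on $J(w)$.

*(Z1) and (P).* Put $b=(BT^\alpha/A)^{1/\beta}$ and $s^2=bT^\alpha/A$, so that $(Bs^2)^{1/(\beta+1)}=b$. Then
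$$\frac{V(T)}{Tb}=\sup_v\Big\{\frac1b\int_0^1\psi(sv)-\frac12\mathcal E_T(v)\Big\}.$$
By Lemma 7, $|\psi(sv)/b-\kappa_\beta v^p|\le\varepsilon v^p+C_\varepsilon/b$ for every $\varepsilon>0$. We claim that $V(T)/(Tb)$ tends to
$$C_{\alpha,\beta}=\sup_{0\le v\in L^1[0,1]}\Big\{\kappa_\beta\int_0^1v^{2/(\beta+1)}-\frac12\int_{\mathbb R}|\xi|^\alpha|\hat v(\xi)|^2\,d\xi\Big\}.\tag{10}$$
This number is positive because $p<2$, and finite by fact 1.

Shrinking $v$ slightly towards the midpoint changes both terms in (10) by factors close to $1$. Mollifying then improves both terms. So smooth $v$ suffice in (10), and fact 2 gives the lower bound.

Near-maximizers $v_T$ have bounded mass and bounded $\mathcal E_T(v_T)$, by fact 1. Any weak subsequential limit $v$ has $\mathcal E_\infty(v)<\infty$, so $v\in L^2$. For a mollifier $\varphi$, Jensen's inequality gives
$$\int v_T^p\le\int(v_T*\varphi)^p\longrightarrow\int(v*\varphi)^p.$$
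Letting $\varphi$ concentrate at $0$ gives $\limsup\int v_T^p\le\int v^p$. With fact 3, this proves the upper bound.

### 7.2 Exponential zeros and gaps

Assume (Z2) or (Z3). Write $\tau=T/2$, $\delta=\delta_T$ and $N=\tau\delta$, and work on $[-\tau,\tau]$. Note that $\log T=o(N)$. The next lemma shows that $e^{NH}$ is the largest profile that a weight of bounded energy can have.

**Lemma 8.**

(i) *Fix $x\in[0,1)$. Uniformly over weights on $[-\tau,\tau]$ with $\mathcal E(w)\le1$,*
$$\log w(\{|t|\ge\tau x\})\le N(H(x)+o(1)).$$

(ii) *For every $\varepsilon>0$ and all large $T$ there is a density $w$ on $[-(1+\varepsilon)\tau,(1+\varepsilon)\tau]$ with $\mathcal E(w)=O(1)$ and $w(\tau x)\ge e^{N(H(x)-\varepsilon)}$ for $|x|\le1$.*

The proof adapts ideas from weighted potential theory, in particular the representation of extremal potentials as superpositions [3]. It also uses the continuous form of the Dolph–Chebyshev window.

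*Proof.* Let $\Omega=\mathbb C\setminus\{\xi\in\mathbb R:|\xi|\ge1\}$, and let $\omega_z$ be its harmonic measure, viewed as a measure on the two rays. For $z\in\Omega$ and $\xi\in\mathbb R$ put
$$\Phi(z)=\int_0^1\sqrt{q(t)^2-z^2}\,dt,\qquad Q(\xi)=\int_0^1\sqrt{(q(t)^2-\xi^2)_+}\,dt,$$
with the principal square root. Since $q\ge1$, the function $\Phi$ is analytic in $\Omega$. We have $\Phi(iy)=U(y)$, and $\operatorname{Re}\Phi$ has boundary values $Q$.

The roots $\sqrt{q^2-z^2}$ and $\sqrt{1-z^2}$ lie in the same quadrant, so they differ by at most $q$. Thus $\Phi-\sqrt{1-z^2}$ is bounded, and
$$U(y)=\sqrt{1+y^2}+\int Q\,d\omega_{iy}.\tag{11}$$

Under (Z3), $Q=0$ on the rays. Under (Z2), the substitution $x=|\xi|t^{1/(a+1)}$ gives $Q(\xi)\le W_a|\xi|^{-a}$, with equality for $|\xi|\ge1$. By the choice of $\delta$, this says that
$$2NQ(\xi)\le A|\delta\xi|^{-a},\quad\text{with equality for }|\xi|\ge1.\tag{12}$$

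*Proof of (i).* We may assume $|w|\ge1$, since $H\ge0$. Put $F(z)=\hat w(\delta z)$. We have $|F(z)|\le|w|e^{N|\operatorname{Im}z|}$ and $\operatorname{Re}\sqrt{1-z^2}\ge|\operatorname{Im}z|$. So $\log|F|-N\operatorname{Re}\sqrt{1-z^2}$ is subharmonic and bounded above in $\Omega$. Hence
$$\log F(iy)\le N\sqrt{1+y^2}+\int\log|F|\,d\omega_{iy}.$$

Fix $y$ and $\varepsilon>0$. Choose a compact set $E\subset\{|\xi|>1\}$ with $\omega_{iy}(E)\ge1-\varepsilon$. Under (Z3), require also that $\delta E$ avoids $D$. Uniformly on $E$,
$$-\tfrac12\log f(\delta\xi)=NQ(\xi)+o(N).$$
The density of $\omega_{iy}$ is bounded on $E$. Jensen's inequality and $\mathcal E(w)\le1$ therefore give
$$\int_E\log\big(|F(\xi)|^2f(\delta\xi)\big)\,d\omega_{iy}\le\log(1+C/\delta)=o(N).$$
Off $E$ we use $|F|\le|w|$. With (11), this yields
$$\log F(iy)\le NU(y)+o(N)+\varepsilon\log|w|.$$
The case $y=0$ shows that $\log|w|=O(N)$. Since $\varepsilon$ is arbitrary,
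$$\log\int e^{-\delta yt}\,dw(t)\le N(U(y)+o(1))$$
for each real $y$. The exponential Markov inequality gives (i).

*Proof of (ii).* For $b,\ell>0$,
$$\cosh\big(\ell\sqrt{b^2+y^2}\big)=\tfrac12\operatorname{tr}\exp\left(\ell\begin{pmatrix}y&b\\b&-y\end{pmatrix}\right).$$
Apply the Lie product formula to the diagonal and off-diagonal parts. Each approximant is a positive combination of exponentials $e^{yt}$ with $|t|\le\ell$. So the left side is the Laplace transform of a positive measure on $[-\ell,\ell]$.

Choose a positive step function $q_*$ on $(0,1)$ with $\int(q-q_*)\le\varepsilon/2$ and $q_*\le(1-\varepsilon')q$ for some $\varepsilon'>0$. Let it take the values $q_j$ on finitely many intervals of lengths $\ell_j$. Convolving the measures just described gives a weight $w_*$ on $[-\tau,\tau]$ with
$$\int e^{\delta yt}\,dw_*(t)=\prod_j\cosh\Big(N\ell_j\sqrt{q_j^2+y^2}\Big).$$
Setting $y=i\xi$ gives
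$$|\hat w_*(\delta\xi)|\le\exp\Big(N\int_0^1\sqrt{(q_*^2-\xi^2)_+}\,dt\Big)\le e^{(1-\varepsilon')NQ(\xi)}.$$
For $|\lambda|\ge\delta\max q_*$, the first bound gives $|\hat w_*(\lambda)|\le1$. For smaller $|\lambda|$, we have $f=0$ under (Z3). Under (Z2), (12) and $\delta\to0$ give $|\hat w_*|^2f\le1$ there for large $T$. Thus $\mathcal E(w_*)=O(1)$.

Moreover,
$$\frac1N\log\int e^{Nyt/\tau}\,dw_*(t)\longrightarrow U_*(y)=\int_0^1\sqrt{q_*^2+y^2}\,dt\ge U(y)-\frac\varepsilon2.$$
The limit is finite and differentiable on $\mathbb R$. The Gärtner–Ellis lower bound [6, Theorem 2.3.6], applied to the normalized measures, gives for each open interval $I$ meeting $[-1,1]$
$$\liminf\frac1N\log w_*(\tau I)\ge\sup_{I\cap[-1,1]}H-\frac\varepsilon2.$$
Cover $[-1,1]$ by finitely many such intervals of length $\varepsilon$. Convolving $w_*$ with the uniform law on $[-\varepsilon\tau,\varepsilon\tau]$ then gives (ii). ∎

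We can now evaluate $V$. For the upper bounds, let $w$ be a nonzero density on $[-\tau,\tau]$ with $J(w)\ge\frac12\mathcal E(w)$. Put $z=\mathcal E(w)^{1/2}$. Lemma 8(i), applied to $w/z$, gives $|w|\le ze^{N(H(0)+o(1))}$.

*Under (P).* We have $J(w)\le T\psi(|w|/T)\le CT(1+|w|^p)$. Since $2p/(2-p)=2/\beta$,
$$V(T)\le CT+\sup_{z>0}\big\{CTz^pe^{pN(H(0)+o(1))}-\tfrac12z^2\big\}=\exp\big(\tfrac2\beta N(H(0)+o(1))\big).$$
Conversely, the weight in Lemma 8(ii) is at least $e^{N(H(0)-2\varepsilon)}$ on $[0,1]$ for large $T$. Multiply it by $e^{N(H(0)-3\varepsilon)/\beta}$. Since $p(1+1/\beta)=2/\beta$, the term $J$ dominates $\mathcal E$, and
$$\log V((1+\varepsilon)T)\ge\tfrac2\beta N(H(0)-3\varepsilon).$$
Hence $\log V(T)\sim2NH(0)/\beta$.

*Under (L).* Now $z^2\le2J(w)\le CT(N+\log_+z)^m$, so $\log_+z=O(\log T)=o(N)$. Split $[-1,1]$ into $2k$ equal intervals $I$. Jensen's inequality on each $\tau I$, with Lemmas 7 and 8(i), gives
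$$J(w)\le c_f\,\tau N^m\Big(\sum_I|I|\max_IH^m+o(1)\Big).$$
Letting $k\to\infty$ gives the upper bound. The weight in Lemma 8(ii) gives
$$V((1+\varepsilon)T)\ge c_f\,\tau N^m\Big(\int_{-1}^1(H-\varepsilon)_+^m-o(1)\Big).$$
Hence $V(T)\sim c_f\tau N^m\int_{-1}^1H^m$. This completes the proof of Theorem 2. ∎

## 8. Proof of Corollary 3

The time record satisfies (Z2) with $a=4$, $A=\frac54\omega_p^4$ and $W_4=\frac23$. Thus $T\delta_T=(15/8)^{1/5}(\omega_pT)^{4/5}$ and $H(0)=5/4$. Without a cut-off it satisfies (P) with $\beta=5$. With a cut-off it satisfies (L) with $c_f=\omega_c/\pi$.

The spatial record with cut-off has $a=2$, $A=\frac54k_p^2$, $W_2=1$ and $c_f=k_c/\pi$.

It remains to compute $I_a=\int_{-1}^1H$. Put $\sigma(y)=y/\sqrt{1+y^2}$ and
$$x(y)=U'(y)=(a+1)\,y^{-a-1}\int_0^yz^a\sigma(z)\,dz.$$
Since $H'(x(y))=-y$ and $H(1)=0$, integration by parts gives
$$I_a=\int_0^\infty2yxx'\,dy=\int_0^\infty(1-x^2)\,dy.$$
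Using $yx'=(a+1)(\sigma-x)$ in the first integral, we obtain
$$I_a=\frac{2a+2}{2a+1}\int_0^\infty(1-x\sigma)\,dy.$$
For $a=2$ the integrand is $2y^{-2}\big(1-(1+y^2)^{-1/2}\big)$, with integral $2$. For $a=4$ it is $\frac83y^{-4}\big((1+y^2)^{-1/2}-1+\frac12y^2\big)$, with integral $16/9$. So $I_2=12/5$ and $I_4=160/81$, and Theorem 2 gives the three formulas.

Finally, a ship meets the frequency $\omega$ at the Doppler-shifted frequency $e(\omega)=\omega-v\omega^2/\mathsf g$. The encountered spectral density is
$$f(\lambda)=\frac12\sum_{\omega:\,|e(\omega)|=|\lambda|}\frac{S(\omega)}{|e'(\omega)|}.$$
It has compact support and satisfies (H1). As $\lambda\to0$ it tends to $S(\mathsf g/v)$, which is positive when $v>\mathsf g/\omega_c$. The case $0<f(0)<\infty$ of Theorem 2 applies. ∎
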